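\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Testing conditional independence by maximal nonlinear conditional correlation: the sharp range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang's test of conditional independence adds squared kernel-weighted canonical correlations over $m$ values of the conditioning variable. Its null distribution was shown to be close to that of a sum of largest Wishart eigenvalues when $m$ and the sieve dimensions $p\le q$ grow like small powers of $\log n$. We prove that, for an undersmoothing bandwidth $h$, the approximation is valid whenever $m^{1/2}p^{1/6}q^{3/2}\le n^{-c}\,nh^d$ for some $c>0$. The ratio $q/p$ is unrestricted, and any of $m,p,q$ may stay bounded. The exponents are optimal: for histogram bases and the Gaussian kernel, the statistic is displaced by a number of standard deviations of exact order $m^{1/2}p^{1/6}q^{3/2}/(nh^d)$.
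\end{abstract}

\section{Introduction}
This paper concerns the null distribution of the test proposed by Huang \cite{H} for the hypothesis that $X$ and $Y$ are independent given $Z\in\R^d$. The test uses $p_n$ basis functions of $X$, $q_n$ basis functions of $Y$, a bandwidth $h$ and $n_Z$ evaluation points. Extending the fixed-dimensional analysis of Dauxois and Nkiet \cite{DN}, Theorem 3.2 of \cite{H} approximates the statistic by a sum of independent largest eigenvalues of Wishart matrices. It assumes
\begin{equation}\label{old}
n_Z(p_n+q_n)^2\max\{1,(p_n+q_n)/\delta_n\}=O((\log n)^{1/16}),
\end{equation}
where $\delta_n$ bounds the eigenvalues of the conditional Gram matrices from below. Cheng and Huang \cite{CH} treated mixing data. We know of no version of the theorem that allows polynomial growth. Such growth is desirable, since the test sees only the dependence that the bases and the evaluation points can resolve.

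Random matrix theory supplies related results. Tracy--Widom limits for sample canonical correlations are proved in \cite{HPY,Y} for linear images of vectors with independent coordinates. Basis functions of one random variable are not of this form. The universality principle of \cite{BvH} covers general sums of independent matrices, but not at the scale of the fluctuations. Moreover, a limit law at one evaluation point is not enough. The means add up over the $n_Z$ points, so each must be known to within $n_Z^{-1/2}$ standard deviations, and $n_Z$ may be much larger than any power of the dimensions.

We obtain this accuracy and so determine, up to a factor $n^{\epsilon}$, the range in which the approximation holds. The obstruction at the end of the range is a shift of the spectral edge, analogous to the one found for sparse matrices in \cite{LS,HLS}. The proof uses the characteristic flow approach to resolvents \cite{vSW}, Gaussian integration by parts \cite{N}, and Bergstr\"om's iteration of the Lindeberg replacement \cite{B}. An iterated comparison was used for convergence rates at the edge in \cite{SX}. Here these tools are combined with an exact identity that converts every derivative of the statistic into a derivative along a short Gaussian direction, and with a convexity argument that removes the smoothing.

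Section \ref{s2} recalls the statistic. Section \ref{s3} gives its null distribution, and Section \ref{s4} shows by an example that the range is sharp. Remarks are in Section \ref{s5} and proofs in Section \ref{s6}.

\section{Maximal nonlinear conditional correlation}\label{s2}
The maximal nonlinear conditional correlation at $z$ is the supremum of the correlations of $f(X)$ and $g(Y)$ given $Z=z$. Let $(X_i,Y_i,Z_i)$, $i\le n$, be i.i.d. Let $\phi=(\phi_1,\dots,\phi_{p_n})$ and $\psi=(\psi_1,\dots,\psi_{q_n})$ be linearly independent systems whose spans contain the constants, with $p_n,q_n\ge2$. For points $z_1,\dots,z_m$, where $m=n_Z$, put $\kappa_{ik}=k_0((z_k-Z_i)/h)$. The estimator $\hat\rho(z_k)$ is the largest canonical correlation of $\phi(X)$ and $\psi(Y)$ under the empirical distribution with weights proportional to $\kappa_{ik}$. It is set to $0$ if undefined. With $c_K=1/\int k_0^2$ and $\hat f_Z(z_k)=(nh^d)^{-1}\sum_i\kappa_{ik}$, the statistic is
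\[
T_n=nh^dc_K\sum_{k=1}^m\hat f_Z(z_k)\hat\rho^2(z_k).
\]
Throughout,
\[
p=\min(p_n,q_n)-1,\quad q=\max(p_n,q_n)-1,\quad \sigma=q^{1/2}p^{-1/6},\quad E_+=(\sqrt p+\sqrt q)^2 .
\]
Let $G$ be a $p\times q$ standard Gaussian matrix. Let $\lambda$ be the largest eigenvalue of $GG^T$, with mean $\mu_{p,q}$ and variance $v_{p,q}$.

\begin{fact}\label{f1}
For a universal $C$, $P(|\lambda-E_+|>u\sigma)\le Ce^{-u/C}$ for all $u>0$. Every sequence of pairs $(p,q)$ has a subsequence along which $(\lambda-E_+)/\sigma$ converges to a law without atoms. Consequently $v_{p,q}\asymp\sigma^2$.
\end{fact}
The tail bound follows from \cite[Theorem 2]{LR} for $u\sigma\le E_+$, and from Gaussian concentration of $\|G\|$ otherwise. If $p\to\infty$, the limit is a rescaled Tracy--Widom law \cite{J,EK}. If $p$ is fixed and $q\to\infty$, the central limit theorem gives the largest eigenvalue of a Gaussian symmetric matrix. The case of fixed $p,q$ is trivial.

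\section{A test of conditional independence}\label{s3}
\subsection{Conditions}
\begin{itemize}
\item[(R)] Given $Z=z$, the pair $(X,Y)$ has a density $f(x,y|z)$ with respect to a $\sigma$-finite measure $\mu$. This density and its $z$-derivatives up to order two are bounded in absolute value by some $H(x,y)\in L^1(\mu)$. On the range $\mathcal Z$ of $Z$, the density $f_Z$ is bounded below, and it is bounded together with its derivatives up to order two.
\item[(K)] $k_0$ is an even probability density with $k_0(u)\le Ce^{-|u|^2/C}$.
\item[(S)] The balls of radius $h\log n$ about $z_1,\dots,z_m$ are disjoint and lie in $\mathcal Z$.
\item[(B)] There is $L_n=n^{o(1)}$ such that, for every $k$ and every $g$ in the span of $\phi$,
\[
\sup g^2\le L_np_nE(g^2(X)|Z=z_k),\qquad \int g(x)^2H\,d\mu\le L_nE(g^2(X)|Z=z_k).
\]
The same holds for $\psi$, with $q_n$ in place of $p_n$.
\end{itemize}
Condition (R) is (R1)--(R3) of \cite{H}. Conditions (B1)--(B2) of \cite{H} and \eqref{old} imply (B), with $L_n=C(p_n+q_n)/\delta_n$. Condition (B) also holds for regular histograms of any size on cubes, if the conditional marginal densities are bounded below and the marginals of $H$ are bounded.

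Compared with \cite{H}, we take the kernel to be even, and the spacing in (S) is wider by a logarithmic factor. The spacing $h$ allowed in \cite{H} does not suffice when the dimensions stay bounded. For independent uniform variables, two-cell histograms, the Gaussian kernel and two points at distance $h$, the limit of $T_n$ is $\xi_1^2+\xi_2^2$ for standard normal variables with correlation $e^{-1/4}$.

\subsection{Asymptotic properties}
The main step concerns one evaluation point. Define the stop-loss distance
\[
d_{\rm SL}(U,V)=\sup_y|E(U-y)_+-E(V-y)_+|.
\]

\begin{lemma}\label{l1}
Let $\beta_1,\dots,\beta_{n_0}\ge0$ sum to one, and let $N=1/\sum\beta_i^2\to\infty$. Suppose that $\beta_i\le L/N$ and $n_0\le LN$, where $\log^2N\le L=N^{o(1)}$.

Let $P_0$ be the law of independent centered vectors $a\in\R^p$ and $b\in\R^q$ with identity covariances. Let $(a_i,b_i)$ be independent with laws $P_i$, such that $Ea_ib_i^T$ has rank at most two and $|P_i-P_0|\le\gamma Q$. Here $Q$ is a probability measure with $E_Qaa^T\le LI$ and $E_Qbb^T\le LI$. Suppose that $|a|^2\le Lp$ and $|b|^2\le Lq$ under $P_0$ and $Q$.

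Let $\hat\lambda$ be $N$ times the squared largest canonical correlation of the $(a_i,b_i)$ with weights $\beta_i$, and put $\Delta=p^{1/6}q^{3/2}/N$. If $\Delta+N\gamma^2\le N^{-c}$ for a constant $c>0$, then for every $\epsilon>0$ and all large $N$,
\[
d_{\rm SL}(\hat\lambda,\lambda)\le N^\epsilon\sigma(\Delta+N\gamma^2).
\]
\end{lemma}

The proof is in Section \ref{pl1}. Now set
\[
\Delta_n=\frac{p^{1/6}q^{3/2}}{nh^d},\qquad \eta_n=\sqrt m\,(\Delta_n+nh^{d+4}).
\]

\begin{theorem}\label{t1}
Assume (R), (K), (S), (B), and that $X$ and $Y$ are conditionally independent given $Z$. Suppose that $\eta_n\le n^{-c}$ for some $c>0$. Then a copy of $T_n$ and independent copies $\lambda_1,\dots,\lambda_m$ of $\lambda$ can be defined on one probability space so that, for every $\epsilon>0$,
\[
\frac{T_n-\sum_{k=1}^m\lambda_k}{\sqrt{m\,v_{p,q}}}=O_P(n^\epsilon\eta_n^{1/2}).
\]
\end{theorem}

\begin{corollary}\label{c1}
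Under these assumptions, $\sup_x|P(T_n\le x)-P(\sum_k\lambda_k\le x)|\to0$. If also $m\to\infty$, then $(T_n-m\mu_{p,q})/\sqrt{mv_{p,q}}$ converges in distribution to $N(0,1)$.
\end{corollary}

Both are proved in Section \ref{pt1}. Thus the test calibrated by $\sum\lambda_k$ has the correct asymptotic level. So does the test calibrated by the normal law, as soon as $m\to\infty$.

In the setting of \cite{H}, where \eqref{old} holds and $h\asymp n^{-\alpha}$ with $1/(d+4)<\alpha<1/d$, the condition on $\eta_n$ is automatic. The unnormalized coupling error is then a negative power of $n$, in place of $\exp(-\frac12(\log n)^{1/9})(\log n)^{3/32}$. The normal limit in \cite{H} also required $(p_nq_n)^3=o(m^{1/2}q^{1/3})$ and a condition on $q_n/p_n$. Neither is needed here.

For bounded $m$ and $p\asymp q$, the dimensions may reach $(nh^d)^{3/5-\epsilon}$. For $d=1$ and $h=n^{-1/4}$, one may take $m\asymp n^{1/4}/\log n$ together with $p_n=q_n\le n^{3/8-\epsilon}$.

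\section{An example}\label{s4}
The following example shows that the term $\sqrt m\Delta_n$ cannot be improved, whatever the relative growth of $p$, $q$ and $m$.

\begin{theorem}\label{t2}
Let $X,Y,Z$ be independent and uniform on $[0,1]$. Let $k_0$ be the standard normal density, and let the bases be the indicators of $p_n$ and $q_n$ intervals of equal length. Assume (S), $m\to\infty$, $q\ge n^c$ and $\Delta_n\le n^{-c}$ for some $c>0$. Then
\[
\frac{T_n-m\mu_{p,q}}{\sqrt{mv_{p,q}}}+b_n\longrightarrow N(0,1)\quad\text{in distribution},
\]
where $C^{-1}\le b_n/(\sqrt m\Delta_n)\le C$ with probability tending to one. In particular, the conclusions of Corollary \ref{c1} hold if and only if $\sqrt m\Delta_n\to0$. If $\sqrt m\Delta_n\to\infty$, the Kolmogorov distance in that corollary tends to one.
\end{theorem}

The proof is in Section \ref{pt2}.

\section{Concluding remarks}\label{s5}
\begin{enumerate}
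\item The threshold has a simple interpretation. Each summand of $T_n$ has standard deviation of order $\sigma$, and its mean is displaced by an amount of order $q^2/(nh^d)$. The ratio of the two is $\Delta_n$.
\item The threshold is exact in Theorem \ref{t2}. For general bases, Theorem \ref{t1} needs a margin $n^{-c}$. We do not claim that the bandwidth term $\sqrt m\,nh^{d+4}$ is optimal.
\item If $k_0$ has compact support, the proof allows $\log n$ in (S) to be replaced by the radius of the support.
\end{enumerate}

\section{Proofs}\label{s6}
\subsection{Proof of Lemma \ref{l1}}\label{pl1}
We write $A\lesssim B$ for $|A|\le L^CB$. A quantity is \emph{negligible} if it is $O(N^{-D})$ for every $D$. An event holds \emph{w.o.p.} if its complement has negligible probability. The letter $c'$ denotes positive constants, and $E_0$ is expectation under $P_0$. Put $\alpha_i=\sqrt N\beta_i$. We often use
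\[
\sum\alpha_i^2=1,\quad \alpha_i\lesssim N^{-1/2},\quad q\le N^{2/3},\quad p^{1/3}\sqrt{q/N}\le\Delta^{1/2},\quad \gamma\sqrt N\le N^{-c/2}.
\]

Adjoin a unit vector $e$ to $\R^p$ and a unit vector $e'$ to $\R^q$, and work in the direct sum of the two enlarged spaces. Put $\ba=e+a$ and $\bb=e'+b$. A superscript $\circ$ deletes the coordinates $e,e'$. If $x$ has components $x_1\in\R^p$ and $x_2\in\R^q$, let
\[
\|x\|_*^2=|x_1|^2/p+|x_2|^2/q+N^{-1/2}\{(x^Te)^2+(x^Te')^2\}.
\]

A \emph{state} is a triple $S=(D_1,D_2,M)$ of matrices, with $D_1,D_2$ symmetric, such that
\[
D_1e=e+\bar a,\quad D_2e'=e'+\bar b,\quad Me'=\sqrt ND_1e,\quad M^Te=\sqrt ND_2e'
\]
for some $\bar a\in\R^p$, $\bar b\in\R^q$. Put $D_1^c=D_1^\circ-\bar a\bar a^T$, $D_2^c=D_2^\circ-\bar b\bar b^T$ and
\[
\Lambda(S)=\big\|(D_1^c)^{-1/2}(M^\circ-\sqrt N\bar a\bar b^T)(D_2^c)^{-1/2}\big\|^2 .
\]
Then $\hat\lambda=\Lambda(S_0+\sum\xi_i)$, where $S_0=(I,I,\sqrt Nee'^T)$ and
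\[
\xi_i=\big(\beta_i(\ba_i\ba_i^T-I),\ \beta_i(\bb_i\bb_i^T-I),\ \alpha_i(\ba_i\bb_i^T-ee'^T)\big).
\]
A $p\times q$ matrix is added to a state by adding it to $M^\circ$.

Fix a small $\delta\in(0,\min(c,1)/2)$ and put $t_0=N^{\delta-1}$. A \emph{hybrid} is $S+\sqrt tG$, where
\[
S=S_0+\sum_{i\in\mathcal I}\xi_i+\xi^*,\qquad t\ge t_0,\qquad \Big|\sum_{i\in\mathcal I}\alpha_i^2+t-1\Big|\le4t_0 .
\]
Here $\xi^*$ is a nonrandom sum of boundedly many terms $u\xi$, with $u\in[0,1]$ and $\xi$ a possible value of some $\xi_i$. All estimates below are uniform over hybrids.

\subsubsection{A resolvent estimate}
Set $\theta=L^4p^{1/6}$, $r=1+\theta/\sqrt p$, and
\[
\zeta_1=r\sqrt p+\mathrm i\theta,\quad \zeta_2=r\sqrt q+\mathrm i\theta,\quad w_1=\zeta_1+q/\zeta_2,\quad w_2=\zeta_2+p/\zeta_1 .
\]
Then $\im w_l>0$ and $\sqrt q\lesssim|w_l|\lesssim\sqrt q$. Also
\begin{equation}\label{edge}
w_1w_2-E_+=(\zeta_1\zeta_2-\sqrt{pq})^2/(\zeta_1\zeta_2)\lesssim\sigma .
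\end{equation}
For a state, define
\[
\cH=\begin{pmatrix}w_1D_1&-M\\-M^T&w_2D_2\end{pmatrix},\qquad R=\cH^{-1},
\]
\[
\Pi=\zeta_1^{-1}I_p\oplus\zeta_2^{-1}I_q,\qquad \Pi'=0\oplus\{-w_2\zeta_2^{-2}(D_2-I)^\circ\}.
\]
The matrices $\Pi$ and $\Pi'$ vanish on $e$ and $e'$.

\begin{lemma}\label{l2}
For every hybrid and all fixed real $x,y$, w.o.p.,
\[
\|D_l-I\|\lesssim\sqrt{q/N},\qquad |Rx|\lesssim p^{1/6}\|x\|_*,\qquad x^T(R-\Pi-\Pi')y\lesssim p^{1/6}\|x\|_*\|y\|_* .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Reductions.} Write $P_i=A_0+A_+$ and $P_0=A_0+A_-$ with $0\le A_\pm\le\gamma Q$. A finite measure on a compact set is a mixture of measures with the same values of $K$ prescribed continuous moments, including the mass, and with at most $K$ atoms. This follows from Choquet's theorem; see \cite{W}. Apply it to $A_0,A_\pm$ and the moments of degree at most six, and condition on the components. We may then assume that these measures have at most $N^C$ atoms. Only their masses, their moments and the bounds on $|a|,|b|$ will be used.

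Replace $\sqrt tG$ by a sum of many independent terms $\alpha ab^T$, with $a$ and $b$ independent and uniform on the signed coordinate vectors of lengths $\sqrt p$ and $\sqrt q$. Call these \emph{Gaussian steps}. For them, put $\beta=0$, $\ba=a$ and $\bb=b$. The bounds below do not depend on their number, so the central limit theorem restores $G$. Add the $\xi_i$, the Gaussian steps and finally the terms of $\xi^*$ one at a time, obtaining states $S_k$.

Let $\bar u=E_0[\ba|a|^2]/\sqrt p$ and $\bar v=E_0[\bb|b|^2]/\sqrt q$, so that $|\bar u|\lesssim\sqrt p$ and $|\bar v|\lesssim\sqrt q$. Let $\mathcal X$ consist of $x,y,\bar u,\bar v$, the coordinate vectors, all values of $\ba$ and $\bb$ that occur, the vectors $Ea_i,Eb_i$, and the nontrivial singular vectors of $Ea_ib_i^T$. Its size is at most $N^C$.

\emph{Step 2. The flow.} Let $s_k$ be the fraction of $\sum\alpha^2$ accumulated after $k$ steps, not counting $\xi^*$. Put
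\[
W(s)=(\zeta_1+sq/\zeta_2)I\oplus(\zeta_2+sp/\zeta_1)I,\qquad \omega(s)=(1-s/r^2)^{-1},
\]
and let $R_k$ be the inverse of $\cH_k=\cH(S_k)+W(s_k)-W(1)$. We have
\[
\omega\le2p^{1/3},\quad(\log\omega)'=\omega/r^2,\quad\int_0^1\omega\le C\log N,\quad\int_0^s\omega^{j+1}\le\omega(s)^j\ \ (j=1,2).
\]
Let $X_k(x,y)=x^T(R_k-\Pi-\Pi'(S_k))y$. Direct inversion gives $|X_0|\le C\|x\|_*\|y\|_*$.

By the matrix Bernstein inequality \cite{T}, $\|D_l(S_k)-I\|\le L^C\sqrt{q/N}$ for all $k$, w.o.p. Stop the process when this bound fails, or when $|X_k(x,y)|>\theta\|x\|_*\|y\|_*/L$ for some $x,y\in\mathcal X$.

Since $\im W(s)\ge\theta/\omega(s)$ and $\im W(s)\ge\im W(1)$, before the stop we have $\im\cH_k\ge(1-N^{-c'})\theta/\omega(s_k)$. Moreover $|\im x^T\Pi x|\le\theta r^{-2}\|x\|_*^2$ and $|\im(w_2\zeta_2^{-2})|\le C\theta/q$. The identity $\im x^TR_kx=-(R_kx)^*(\im\cH_k)R_kx$ therefore gives
\begin{equation}\label{ward}
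\|R_k\|\le2\omega(s_k)/\theta,\qquad |R_kx|^2\le(r^{-2}+3/L)\,\omega(s_k)\|x\|_*^2\quad(x\in\mathcal X).
\end{equation}
It remains to show that w.o.p. the process is not stopped.

\emph{Step 3. One increment.} Write $\omega=\omega(s_{k-1})$ and $U=[\ba,\bb]$. Then $\cH_k=\cH_{k-1}+F-U\Gamma U^T$, where $\Gamma=\Gamma_1+\Gamma_2$,
\[
\Gamma_1=\begin{pmatrix}0&\alpha\\ \alpha&0\end{pmatrix},\qquad \Gamma_2=-\beta\begin{pmatrix}w_1&0\\0&w_2\end{pmatrix},
\]
and $F=\alpha(ee'^T+e'e^T)-\beta W(1)+W(s_k)-W(s_{k-1})$. The first term of $F$ is absent in a Gaussian step.

Since $\|F\|\le2\alpha$, the matrix $R'=(\cH_{k-1}+F)^{-1}$ obeys the bounds \eqref{ward} for $R_{k-1}$ up to a factor $1+N^{-c'}$. Its block traces, and its entries for vectors with $\|x\|_*=\|y\|_*=1$, differ from those of $R_{k-1}$ by $\lesssim p^{1/3}N^{-1/2}$. With $A=U^TR'U$ and $T=(I-\Gamma A)^{-1}\Gamma$, the resolvent identity gives
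\[
R_k-R_{k-1}=R'\mathcal E_kR',\qquad \mathcal E_k=UTU^T-F-FR_{k-1}F .
\]
The matrix $A$ differs from $\mathrm{diag}(|a|^2/\zeta_1,|b|^2/\zeta_2)$ by $\lesssim p^{1/6}+q/\sqrt N$, and $A_{11}\lesssim\sqrt p$, $\|A\|\lesssim\sqrt q$. Hence
\begin{equation}\label{Tb}
|T_{12}|\le2\alpha,\qquad\|T-\Gamma_1\|\lesssim\alpha\sqrt{q/N},\qquad T_{22}+\beta w_2\lesssim\alpha(\sqrt{p/N}+q/N),
\end{equation}
and, up to an error $\lesssim\alpha^2q^{3/2}/N$,
\[
T=\Gamma+\Gamma_1A\Gamma_1+[\Gamma_1A\Gamma_2+\Gamma_2A\Gamma_1+\Gamma_1A\Gamma_1A\Gamma_1].
\]
Replacing $A$ in the bracket by its diagonal approximation costs $\lesssim\alpha^2p^{-1/6}\Delta^{1/2}$. The bracket is then off-diagonal, with entry
\[
\alpha^3|a|^2|b|^2/(\zeta_1\zeta_2)-\alpha\beta(w_1|a|^2/\zeta_1+w_2|b|^2/\zeta_2).
\]
Under $P_0$, the mean of $U\Gamma U^T$ cancels the first two terms of $F$. The mean of $U\Gamma_1A\Gamma_1U^T$ is $\alpha^2\{(\tr R'_{22})I\oplus(\tr R'_{11})I\}$ plus $\alpha^2$ times the off-diagonal blocks of $R'$. To bound errors we use the Cauchy--Schwarz estimate $\|E[gUU^T]\|\lesssim\sup|g|$ and its blockwise version. For $A_\pm$ these gain a factor $\gamma$.

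Let $Y_1=\tr(R_{k-1})_{11}-p/\zeta_1$ and $Y_2=\tr(R_{k-1})_{22}-q/\zeta_2$. We obtain
\begin{equation}\label{drift}
E(\mathcal E_k\mid\text{past})=\alpha^2(Y_2I\oplus Y_1I)+\mathcal J_k+\mathcal J_k'+\mathcal K_k,
\end{equation}
with $\|\mathcal J_k\|\le C\alpha^2\omega/\theta$ and $\sum_k\|\mathcal J'_k\|\lesssim p^{-1/6}\Delta^{1/2}$. The matrix $\mathcal K_k$ is a bounded sum of the following matrices and their transposes:
\begin{itemize}
\item[(i)] $\bar u\bar v^T$, with coefficient $\lesssim\alpha^2N^{-1/2}$;
\item[(ii)] $\bar ue'^T$ and $e\bar v^T$, with coefficient $\lesssim\alpha^2\sqrt{q/N}$;
\item[(iii)] $ee^T$ and $e'e'^T$, with coefficient $\lesssim\alpha^2\sqrt q$;
\item[(iv)] $uv^T$ with coefficient $\lesssim\gamma\alpha$, where $u,v$ are unit multiples of members of $\mathcal X$ and $\|u\|_*,\|v\|_*\le p^{-1/6}$.
\end{itemize}
Types (i) and (ii) come from the bracket. Type (iii) arises because Gaussian steps do not act on $e,e'$. Type (iv) is the integral of $U\Gamma_1U^T$ against $P_i-P_0$, and this is where the rank assumption is used.

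\emph{Step 4. Traces.} Let $P$ be the projection on either block. By \eqref{ward}, $\|R'P\|_{\rm HS}^2\le(r^{-2}+C/L)\omega$ and $|\tr PR'uv^TR'|\le C\omega\|u\|_*\|v\|_*$ for $u,v\in\mathcal X$. Also $\|\bar u\|_*+\|\bar v\|_*\lesssim1+\sqrt qN^{-1/4}$. Up to time $s$, the terms $\mathcal K_k$ therefore change the traces by $\lesssim\omega(s)(\sqrt{q/N}+\gamma\sqrt Np^{-1/3})$. Together, the last three terms of \eqref{drift} change them by at most $C\omega(s)/\theta$.

The martingale increments of the traces are $\lesssim\alpha\omega$. By \eqref{Tb}, their conditional variances are at most
\[
C\alpha^2\|R'PR'\|_{\rm HS}^2+L^C\alpha^2\omega^2(\gamma+q/N)\le C\alpha^2\omega^3/\theta^2 .
\]
Freedman's inequality \cite{F} implies that a martingale with increments at most $v$ and total conditional variance at most $Cv^2$ stays below $Lv$ w.o.p. Apply it on each dyadic range of $\omega$. The maximum $y_k$ of $|Y_1|,|Y_2|$ after step $k$ then satisfies, w.o.p.,
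\[
y_k\le CL\omega(s_k)/\theta+\sum_{i\le k}(s_i-s_{i-1})(r^{-2}+C/L)\,\omega(s_{i-1})\,y_{i-1}.
\]
Since $\exp\int_{s'}^s(r^{-2}+C/L)\omega\le C\omega(s)/\omega(s')$, Gronwall's inequality gives $y_k\le CL^2\omega(s_k)/\theta$.

\emph{Step 5. Entries.} Take $x,y\in\mathcal X$, normalized so that $\|x\|_*=\|y\|_*=1$. The first three terms of \eqref{drift} contribute at most $CL^2\omega(1)/\theta\le CL^2p^{1/6}$ to $X_k$. We have $x^TR'e,\ x^TR'e'\lesssim p^{1/6}N^{-1/4}$. Hence types (i)--(iv) contribute, respectively,
\[
\lesssim\sqrt{pq/N},\qquad p^{1/6}qN^{-3/4},\qquad p^{1/3}\sqrt{q/N},\qquad \gamma\sqrt Np^{1/6}.
\]
For (iv) we used $\sum\alpha\omega\le(n_0\sum\alpha^2\omega^2)^{1/2}$. Each of these bounds is at most $N^{-c'}p^{1/6}$. So is the drift of $x^T\Pi'y$, which is $\lesssim\gamma\sqrt q$.

Next,
\[
x^TR'\ba\lesssim\sqrt p,\qquad x^TR'\bb\lesssim\sqrt q,\qquad x^TR'\bb-x^Tb/\zeta_2\lesssim p^{1/6}+q/\sqrt N .
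\]
By \eqref{Tb}, every increment of $X_k$ is $\lesssim\sqrt{pq/N}+q^{3/2}/N\le N^{-c'}p^{1/6}$. This includes the increments due to $\xi^*$.

The random part of the increment of $\Pi'$ is $-\beta w_2\zeta_2^{-2}bb^T$. It cancels the leading part of $T_{22}R'\bb\bb^TR'$. To bound the variance of each remaining product, take one factor in $L^2$ and the other pointwise. The exception is the $T_{12}$ term under $P_0$, where independence allows both factors to be taken in $L^2$. The total conditional variance is at most
\[
C\int_0^1\omega^2+L^C\{\gamma p+pq/N+(q/N)(p^{1/3}+q^2/N)\}\le Cp^{1/3}.
\]
Freedman's inequality and a union bound over $\mathcal X$ give $|X_k|\le CL^2p^{1/6}<\theta/L$ up to and including the stopping time, w.o.p. So the process is not stopped, and \eqref{ward} completes the proof.
\end{proof}

\subsubsection{Derivatives of the distribution function}
Let $\varphi_0$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\varphi(S)=\varphi_0(4^8\sum_l\tr(D_l-I)^8)$. On the support of $\varphi$ we have $\|D_l-I\|\le1/2$, and $\|R\|$ is polynomially bounded. For a hybrid, $\varphi=1$ in a neighborhood of $S$ w.o.p.

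Fix $y>0$ with $|y-E_+|\le L^2\sigma$, and define
\[
\Phi_t(S)=\varphi(S)\,P_G\{\Lambda(S+\sqrt tG)\le y\},\qquad \tau=p^{1/6}+t^{-1/2},\qquad \nu=\tau+\sqrt q .
\]
An \emph{$M$-edge} is a direction $\dot M=xx'^T$. A \emph{$D$-edge} is a direction $\dot D_l=q^{-1/2}(xx'^T+x'x^T)$. The vectors $x,x'$ are its \emph{legs}. Each lies in $\R^p$ or $\R^q$, or is one of the \emph{constant} legs $e,e'$. The \emph{price} of a leg $x$ is $\tau^{1/2}\|x\|_*$, except that a constant leg of a $D$-edge has price $\tau^{1/2}$.

\begin{lemma}\label{l3}
Fix $k$ and a hybrid. Up to a negligible error, the expected $k$th derivative of $\Phi_t$ at $S$, in directions of polynomial size, is the restriction of a multilinear form on all triples $(\dot D_1,\dot D_2,\dot M)$. On $k$ edges this form equals
\[
E\sum_\pi\mathcal T_\pi\prod_{\{x,x'\}\in\pi}x^T(\Pi+\Pi')x' .
\]
Here $\pi$ runs over sets of disjoint pairs of legs, called links, that form no cycle with the edges. The variable $\mathcal T_\pi$ depends only on $S$ and the unlinked legs, and is linear in each of these legs. It is polynomially bounded, and w.o.p. it is $\lesssim$ the product of their prices.
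\end{lemma}

\begin{proof}
Let $s=\Lambda^{1/2}>0$. Extend a pair of leading canonical vectors to $u=u^\circ-(\bar a^Tu^\circ)e$ and $v=v^\circ-(\bar b^Tv^\circ)e'$, with $u^TD_1u=v^TD_2v=1$. Then
\[
Mv=sD_1u,\quad M^Tu=sD_2v,\quad D_1u=D_1^cu^\circ,\quad D_2v=D_2^cv^\circ .
\]
For a direction $\xi$ within the space of states, at points of differentiability,
\[
\partial_\xi s=u^T\dot Mv-\tfrac s2(u^T\dot D_1u+v^T\dot D_2v).
\]
Put $\chi(x)=w_1w_2-x$. Multiplication by $\cH$ verifies that
\[
\chi(\Lambda)R(D_1u,0)=(w_2u,sv),\qquad \chi(\Lambda)R(0,D_2v)=(su,w_1v).
\]
Substituting these identities yields $\partial_\xi\Lambda=\chi(\Lambda)^2\partial_{V_0}\Lambda$, where $V_0$ is the $p\times q$ matrix
\[
V_0(\xi)=\frac1{w_1w_2}D_1^c\Big[R_{11}\dot MR_{22}-\frac{w_1}2R_{11}\dot D_1R_{12}-\frac{w_2}2R_{12}\dot D_2R_{22}\Big]^\circ D_2^c .
\]
Thus $\partial_\xi g(\Lambda)=\partial_{V_0}\tilde g(\Lambda)$ whenever $\tilde g'=\chi^2g'$ and $g'$ is supported in $(0,\infty)$. Let $g$ approach the indicator of $(-\infty,y]$. For $\Theta=1\{\Lambda\le y\}$ we get, in the sense of distributions,
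\[
\partial_\xi\Theta=\partial_{V(\xi)}\Theta,\qquad V=\chi(y)^2V_0 .
\]
By \eqref{edge}, $\chi(y)^2/(w_1w_2)\lesssim p^{-1/3}$.

Split off from $\sqrt tG$ an independent part $\sqrt{t'}G'$, with $t'=\min(t,p^{-1/3})$. Let $\operatorname{div}^*U=\langle G',U\rangle-\operatorname{div}_{G'}U$. Derivatives of $\varphi$ contribute negligibly. Integration by parts shows that the $k$th derivative is $E[\varphi\Theta\Omega_k]$, where $\Omega_0=1$ and
\[
\Omega_{j+1}=\partial_{\xi_{j+1}}\Omega_j+t'^{-1/2}\operatorname{div}^*(\Omega_jV(\xi_{j+1})).
\]
This formula defines the multilinear form for all directions. Since $\partial_\xi$ commutes with $\operatorname{div}^*$, the weight $\Omega_k$ is a sum of nested divergences of derivatives of $V$.

Now use $\partial R=-R(\partial\cH)R$ and Leibniz's rule. Each derivative of $V$ along edges becomes a sum of rank-one matrices, in each of which the edges are arranged in a path. Consecutive edges give a scalar $x^TRx'$. Each of the two end legs gives a vector $D_l^c(Rx)^\circ$, or $q^{-1/2}x$ if a derivative has fallen on $D_l^\circ$. By Lemma \ref{l2}, these vectors have length $\lesssim p^{1/6}\|x\|_*$.

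At most two edges can fall on $\bar a\bar a^T$, and likewise on $\bar b\bar b^T$. Such an edge is a $D$-edge with one constant leg. It takes no part in the path, and it multiplies the bound on the end vector by at most $C\|x\|_*$, where $x$ is its other leg.

Split each scalar as $x^T(\Pi+\Pi')x'+x^T(R-\Pi-\Pi')x'$. The first part is a link. It does not depend on $G$, so it comes out of the divergences. The second part is $\lesssim p^{1/6}\|x\|_*\|x'\|_*$.

Lemma \ref{l2} also gives $\|R\|_{\rm HS}\lesssim p^{1/6}$, so $\sqrt{t'}\|R\|_{\rm HS}\lesssim1$. For $j\ge1$,
\[
\|\nabla_{G'}^jRx\|_{\rm HS}\le C_jt'^{j/2}\|R\|_{\rm HS}^j|Rx|,\qquad \|\nabla_{G'}^jx^TRx'\|_{\rm HS}\le C_jt'^{j/2}\|R\|_{\rm HS}^{j-1}|Rx||Rx'| .
\]
Hence the bounds on end vectors and unlinked scalars hold in all Gaussian Sobolev norms. Exceptional events are absorbed by the polynomial bounds.

Meyer's inequality \cite[Proposition 1.5.7]{N} states that $\|\operatorname{div}^*U\|_{j,\ell}\le C_{j,\ell}\|U\|_{j+1,\ell}$ for $1<\ell<\infty$, with constants independent of the dimension. Apply it repeatedly, together with H\"older's inequality. The two ends of each path cost $t'^{-1/2}p^{-1/3}p^{1/3}\le\tau$, and each unlinked scalar costs $p^{1/6}\le\tau$. This is the stated bound.
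\end{proof}

\subsubsection{The replacement operators}
Let $\mathsf T_if=Ef(\cdot+\xi_i)$, $\mathsf G_if=Ef(\cdot+\alpha_iG)$ and $\mathsf D_i=\mathsf T_i-\mathsf G_i$. These operators commute. A set as subscript denotes the product over that set.

\begin{lemma}\label{l4}
Let $J$ be a set of bounded size and $S+\sqrt tG$ a hybrid, such that $S+\sqrt{t''}G$ is also a hybrid for $t''=t+\sum_J\alpha_i^2$. Up to a negligible error,
\[
E\,\mathsf D_J\Phi_t(S)\lesssim\prod_{i\in J}c_i(t),\qquad c_i(t)=\alpha_i^2\tau\Big\{\frac{\nu^3}N+\frac{\tau^2+\sqrt q}{\sqrt N}\Big\}+\gamma\alpha_i\tau p^{-1/6}.
\]
\end{lemma}

\begin{proof}
Expand each $\mathsf T_i$ and $\mathsf G_i$ by Taylor's formula to a large fixed order. Use $\partial_t\Phi_t=\frac12E_0\partial_{ab^T}^2\Phi_t$, and write $I_p=E_0aa^T$ and $I_q=E_0bb^T$ with fresh copies of $a,b$. Every term is then an average of derivatives along edges. An $M$-edge has weight $\alpha_i$, and a $D$-edge has weight at most $\alpha_i\sqrt{q/N}$.

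Every link is $\lesssim\sqrt q$. So each edge costs $\lesssim\nu/\sqrt N\le N^{-c'}$, and terms containing a Taylor remainder are smaller than any prescribed power of $N$. This is the reason for allowing $\xi^*$ in a hybrid.

For the other terms, write $P_i=P_0+(P_i-P_0)$, fix $\pi$, and condition on $S$. Call the legs that come from one draw of $(a,b)$ a \emph{group}. A link between two different groups is $\lesssim1$ in $L^2$ with respect to either group, under $P_0$ or $Q$.

Integrate the groups out in some order, using Cauchy--Schwarz for two links of each group. A group with $k_1$ links to the groups not yet integrated costs $q^{(k_1-2)_+/2}$. Repeat this in the reverse order and take the geometric mean of the two bounds. A group with $k$ outside links then costs $q^{(k-2)_+/4}$ for these links.

There are no cycles, so each group has at least two legs that are not linked inside it. Therefore a term of $\mathsf D_i$ with $j$ edges, of which $l$ are $D$-edges, costs at most
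\begin{equation}\label{cost}
\alpha_i^j(q/N)^{l/2}\,\tau\nu^{j-1}.
\end{equation}
There is a further factor $N^{-1/4}$ for each constant leg of an $M$-edge, and a factor $\gamma$ for an integral against $P_i-P_0$. The costs of different $i$ multiply.

Consider first the terms under $P_0$ and those of $\mathsf G_i$. Terms with $j=1$ vanish, since $E_0\xi_i=0$. The others are as follows.
\begin{itemize}
\item If $j+l\ge4$, then \eqref{cost} is $\lesssim\alpha_i^2\tau\nu^3/N$.
\item If $j=2$ and $l=0$, the Gaussian term cancels everything except $(ae'^T)^{\otimes2}$ and $(eb^T)^{\otimes2}$. These cost $\alpha_i^2\tau\nu/\sqrt N$.
\item If $j=2$ and $l=1$, the term vanishes unless the $M$-edge has a constant leg. Such terms, and those with $j=3$, $l=0$ and a constant leg, cost $\alpha_i^2\tau\nu^2N^{-3/4}$. This is the geometric mean of the two preceding bounds.
\end{itemize}
There remains $(ab^T)^{\otimes3}$. Treat its three $a$-legs and its three $b$-legs as two independent groups. A group without an internal link costs at most $\tau^{3/2}+q^{1/4}$.

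Suppose instead that two $b$-legs are linked. The part $b^T\Pi'b$ is $\lesssim q/\sqrt N\le q^{1/4}$, and the third leg costs at most $\tau^{1/2}$. For the part $b^T\Pi b$, integrate over $b$ before taking absolute values. By linearity, the third leg becomes the fixed vector $E_0[b|b|^2]/\zeta_2$, of length $\lesssim\sqrt q$. This leg costs $\tau^{1/2}$ if unlinked. If it is linked, the two-order argument charges it $q^{1/4}$.

The $a$-legs are treated in the same way. Each group thus costs $\lesssim\tau^{1/2}(\tau+q^{1/4})$, and the term costs $\lesssim\alpha_i^3\tau(\tau^2+\sqrt q)$.

Finally consider the integrals against $P_i-P_0$. For $j\ge2$ they cost $\gamma\alpha_i^2\tau\nu$, and a single $D$-edge costs $\gamma\alpha_i\tau\sqrt{q/N}$. The term with a single $M$-edge is a sum of at most four edges, with weight $\lesssim\gamma\alpha_i$ and fixed legs of unit length. Links at such legs are $\lesssim1$, and their prices are at most $\tau^{1/2}p^{-1/12}$. All these costs are $\lesssim c_i(t)$.
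\end{proof}

\subsubsection{Completion of the proof}
If the $\alpha_i^2$ sum to at most $2t$ over a set of indices, then the $\alpha_i$ sum to $\lesssim\sqrt{Nt}$. Hence the sum of the $c_i(t)$ over that set is
\[
\lesssim\varepsilon(t):=\Delta+(\Delta/\sigma)^{1/2}+\gamma\sqrt N+(Nt)^{-1/2}\le N^{-c'} .
\]
Let $t_*\in\{t_0,4t_0\}$. Expand $\prod(\mathsf G_i+\mathsf D_i)$, and collect the terms with at least $K$ factors $\mathsf D_i$ according to the first $K$ of them:
\begin{equation}\label{berg}
\prod_i\mathsf T_i=\sum_{|J|<K}\mathsf D_J\mathsf G_{J^c}+\sum_{|J|=K}\mathsf D_J\,\mathsf G_{\{1,\dots,\max J\}\setminus J}\,\mathsf T_{\{\max J+1,\dots,n_0\}} .
\end{equation}
Apply this identity to $\Phi_{t_*}$ at $S_0$.

In the second sum, fix $j=\max J$. The Gaussian variance lies between $t_j/2$ and $t_j=t_*+\sum_{i\le j}\alpha_i^2$. By Lemma \ref{l4}, that sum is $\lesssim n_0N^{-c'K}$, which is smaller than any prescribed power of $N$ for large $K$. In the first sum the variance is close to one. The terms with $|J|\ge2$ therefore total $\lesssim\varepsilon(1)^2\lesssim\mathcal R$, where
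\[
\mathcal R=\Delta^2+\Delta/\sigma+N\gamma^2 .
\]

For $J=\{i\}$, note that $\Lambda$ and $\Phi_t$ take the same values at $S_0+\xi_i$ as at the state obtained by adding
\[
\big(\beta_i\{(1-\beta_i)aa^T-I\},\ \beta_i\{(1-\beta_i)bb^T-I\},\ \alpha_i(1-\beta_i)ab^T\big)
\]
to the nonconstant blocks of $S_0$. The cutoff is $1$ at both states. Expand in this direction, which has no constant legs. Terms with an odd number of $M$-edges vanish, because $G$ and $-G$ have the same law.

By \eqref{cost}, the remaining integrals against $P_i-P_0$ total $\lesssim\gamma p^{1/6}\sqrt q\le\Delta/\sigma+N\gamma^2$. Dropping the factors $1-\beta_i$ costs $\lesssim p^{1/6}\sqrt q/N\le\Delta/\sigma$. After that, the terms with $j+l=2$ cancel, and those with $j+l\ge6$ total $\lesssim\Delta q/N\le\Delta^2$.

Let $\mathsf Q_i$ be the sum of the remaining terms, which have $j+l=4$. Put $\hat S=S_0+\sum\xi_i$ and $t^{(i)}=1+t_*-\alpha_i^2$. We have shown that
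\begin{equation}\label{cdf}
E\Phi_{t_*}(\hat S)-P\{(1+t_*)\lambda\le y\}-\sum_i\mathsf Q_i\Phi_{t^{(i)}}(S_0)\lesssim\mathcal R,\qquad \sum_i|\mathsf Q_i\Phi_{t^{(i)}}(S_0)|\lesssim\Delta .
\end{equation}

Near $S_0$, $\Phi_t$ is the measure of a fixed set under a smoothly varying Gaussian law. For $t\asymp1$ and any $y$, its derivatives at $S_0$ are therefore bounded by $N^C\min(\Phi_t,1-\Phi_t)^{1/2}$. At $y=E_+\pm L^2\sigma$, Fact \ref{f1} then makes every Taylor term in the first sum of \eqref{berg} with $J\ne\emptyset$ negligible. Hence $|\Lambda(\hat S+\sqrt{t_*}G)-E_+|\le L^2\sigma$ w.o.p.

Removing $\sqrt{t_*}G$ changes $\Lambda^{1/2}$ by at most $2\sqrt{t_*}\|G\|\lesssim N^{\delta/2}\Delta^{1/2}p^{-1/6}$ w.o.p. Therefore
\begin{equation}\label{tail}
|\hat\lambda-E_+|\le2L^2\sigma\quad\text{w.o.p.}
\end{equation}

For real $x$, let $g_x(u)=E[\varphi(\hat S)(\Lambda(\hat S+uG)-x)_+]$. The moments of $\varphi\Lambda$ are polynomially bounded, so the values of $y$ outside the window $|y-E_+|\le L^2\sigma$ contribute negligibly. Integrating \eqref{cdf} over $y$ gives
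\[
g_x(\sqrt{t_*})-E(\lambda-x)_+\lesssim\sigma(\Delta+N\gamma^2)+qt_0 .
\]
The function $g_x$ is even and convex, because $\Lambda$ is the squared norm of an affine function of $u$. Thus
\begin{equation}\label{convex}
0\le g_x(\sqrt{t_0})-g_x(0)\le g_x(2\sqrt{t_0})-g_x(\sqrt{t_0}).
\end{equation}
So the same bound holds for $g_x(0)$, which differs negligibly from $E(\hat\lambda-x)_+$. Since $qt_0\le N^\delta\sigma\Delta$ and $\delta$ is arbitrarily small, Lemma \ref{l1} follows. \qed

\medskip
We record a refinement for later use. Put $f_t(S)=E\Lambda(S+\sqrt tG)$. Integrate the first estimate in \eqref{cdf} over all $y>0$, and use \eqref{convex} with $x=0$. Each term of $\mathsf Q_if_t(S_0)$ is homogeneous in $t$, so $t^{(i)}$ may be replaced by $1$. Since $qt_0\le N^\delta\Delta$, we obtain, for every $\epsilon>0$,
\begin{equation}\label{mean}
E\hat\lambda=\mu_{p,q}+\sum_i\mathsf Q_if_1(S_0)+O(N^\epsilon\sigma\mathcal R).
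\end{equation}

\subsection{Proofs of Theorem \ref{t1} and Corollary \ref{c1}}\label{pt1}
Assume $p_n\le q_n$, by symmetry. The hypothesis gives $nh^d\ge n^c$ and $m\le n^2$, so union bounds over $k$ are harmless. In this section $\lesssim$ hides factors $n^{o(1)}$.

Set $\kappa_{ik}$ to zero when $Z_i$ lies outside the $k$th ball in (S). By (K), the discarded weights are negligible. The sample Gram matrices of orthonormalized bases are well conditioned w.o.p., by Lemma \ref{l2} applied as below. So $T_n$ changes negligibly w.o.p. After this change,
\[
T_n=\sum_k\varrho_k\hat\lambda_k,\qquad \hat\lambda_k=N_k\hat\rho^2(z_k),\qquad N_k=\frac{(\sum_i\kappa_{ik})^2}{\sum_i\kappa_{ik}^2},\qquad \varrho_k=c_K\frac{\sum_i\kappa_{ik}^2}{\sum_i\kappa_{ik}} .
\]

Condition on the $\sigma$-field $\mathcal G$ that records, for each $i$, the ball containing $Z_i$ and the unordered pair $\{\pm(Z_i-z_k)\}$. Since $k_0$ is even, the weights are $\mathcal G$-measurable. The $\hat\lambda_k$ are conditionally independent. By Bernstein's inequality, w.o.p. $N_k\asymp nh^d$ and the weights satisfy the assumptions of Lemma \ref{l1}.

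Given $\mathcal G$, an observation in the $k$th ball has density
\[
\frac{f_Z(z_k+u)f(\cdot|z_k+u)+f_Z(z_k-u)f(\cdot|z_k-u)}{f_Z(z_k+u)+f_Z(z_k-u)}=f(\cdot|z_k)+O(|u|^2H).
\]
Each $f(\cdot|z)$ is a product law, by conditional independence and continuity in $z$. Let $a$ and $b$ be orthonormal bases of the centered spans under $f(\cdot|z_k)$. The displayed law is a mixture of two product laws, so $Ea_ib_i^T$ has rank at most two. By (B), Lemma \ref{l1} applies with $Q$ proportional to $H\mu$ and $\gamma=Ch^2\log^2n$.

The stop-loss distance is homogeneous, and it is subadditive over independent sums. Take the $\lambda_k$ independent of $\mathcal G$. Conditionally on $\mathcal G$, w.o.p.,
\[
d_{\rm SL}\Big(T_n,\sum\varrho_k\lambda_k\Big)\le n^\epsilon\eta_n\sqrt m\,\sigma .
\]

To obtain a coupling, suppose that $d_{\rm SL}(U,V)\le\varepsilon^2v$ and $E|V-EV|\le v$, with $\varepsilon\to0$. Averaging the distribution functions over an interval of length $\varepsilon v$ gives $F_U(x+\varepsilon v)\ge F_V(x)-2\varepsilon$. The same holds with $U$ and $V$ exchanged. Hence
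\[
|F_U^{-1}(s)-F_V^{-1}(s)|\le\varepsilon v+F_V^{-1}(s+2\varepsilon)-F_V^{-1}(s-2\varepsilon).
\]
The integral of the right side over any fixed compact subinterval of $(0,1)$ is $O(\varepsilon v)$. So the quantile coupling has $U-V=O_P(\varepsilon v)$. We apply this conditionally, with $v=C\sqrt m\sigma$.

It remains to remove the factors $\varrho_k$. Let
\[
g_k(Z_i)=(c_K\kappa_{ik}^2-\kappa_{ik})\Big/E\sum_j\kappa_{jk} .
\]
By evenness and (R), $nEg_k=O(h^2)$ up to a negligible error. Bernstein's inequality gives, w.o.p.,
\[
\varrho_k-1-\sum_i\{g_k(Z_i)-Eg_k\}\lesssim h^2+(nh^d)^{-1} .
\]
The $g_k$ have disjoint supports, so $\Var\sum_{i,k}g_k(Z_i)=O(m/(nh^d))$. Split $\lambda_k$ into its mean, which is $O(q)$, and its fluctuation. This yields
\begin{equation}\label{scale}
\frac{\sum_k(\varrho_k-1)\lambda_k}{\sqrt m\,\sigma}=O_P\Big(n^\epsilon\Big\{\sqrt m\,p^{1/6}q^{1/2}\Big(h^2+\frac1{nh^d}\Big)+\sqrt{\Delta_n/\sigma}\Big\}\Big).
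\end{equation}
Since $p^{1/6}q^{1/2}h^2\le\Delta_n+nh^{d+4}$, the right side is $O_P(n^\epsilon\eta_n^{1/2})$. This proves the theorem.

For the corollary, pass to subsequences. If $m\to\infty$, Fact \ref{f1} and Lyapunov's theorem show that the standardized sum of the $\lambda_k$ is asymptotically normal. If $m$ is fixed, Fact \ref{f1} gives a further subsequence along which this sum has a limit without atoms. In both cases the standardized $T_n$ has the same limit, and the distribution functions converge uniformly. \qed

\subsection{Proof of Theorem \ref{t2}}\label{pt2}
Use the conditioning of Section \ref{pt1}, and write $\mu=\mu_{p,q}$. Now $\gamma=0$, $|a|^2=p$ and $|b|^2=q$. The error in \eqref{mean} is $o(q^2/N)$, because $\Delta\lesssim n^{-c}$ and $\sigma\ge n^{c/3}$. We compute the main term. By rotation invariance of $G$, we may take $a$ and $b$ to be uniform on their spheres.

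Let $g_1(u)$ be the mean of $\|(I+uaa^T)^{1/2}G\|^2$, and let $g_2(u)$ be the mean of $\|G(I+ubb^T)^{1/2}\|^2$. These functions are convex and $g_l'(0)=\mu$. Put $c_l=g_l''(0)\ge0$.

With $W=GG^T$, differentiating the Gaussian density twice gives
\[
c_1=\tfrac14p^2E[\lambda\{(W_{11}-q)^2-4(W_{11}-q)-2q\}].
\]
Under a random rotation, $W_{11}-q$ has mean $\tr B/p$ and mean square $\{(\tr B)^2+2\tr B^2\}/\{p(p+2)\}$, where $B=W-qI$. Homogeneity of $\lambda$, and integration by parts along the field $WG$, give
\[
\Cov(\lambda,\tr B)=2\mu,\qquad\Cov(\lambda,(\tr B)^2)=8\mu,\qquad\Cov(\lambda,\tr W^2)=2E\lambda^2+2(p+q+1)\mu .
\]
It follows that
\[
\frac{p+2}p\,c_1=\frac{q+2}q\,c_2=E\lambda^2-(p+q+1)\mu=O(q^2).
\]

Averaged over $b$, the operator $\frac12\partial^2_{ab^T}$ generates the change of the row covariance by $aa^T$. Row covariance $I+\alpha^2aa^T$ together with $D_1^\circ=I+\beta aa^T$ gives the mean
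\[
g_1\big((\alpha^2-\beta)/(1+\beta p)\big).
\]
In this expression the coefficient of $\beta^2$ is $p\mu+c_1/2$, and that of $\alpha^2\beta$ is $-p\mu-c_1$. The same holds for columns, with $q$ and $c_2$.

The fourth moments of $b$ are $q/(q+2)$ times the Gaussian ones. Hence the term with four $M$-edges equals $\alpha^4qc_1/\{2(q+2)\}$. Each remaining term of $\mathsf Q_i$ reduces, after averaging, to a product of dilations, and is $O(q\beta_i^2+q\alpha_i^4)$.

Put $B_2=\sum\beta_i^2$, $B_3=\sum\alpha_i^2\beta_i$ and $B_4=\sum\alpha_i^4$. Then
\[
E\hat\lambda-\mu=\mu(p+q)(B_2-B_3)+(c_1+c_2)\Big(\frac{B_2}2-B_3\Big)+\frac{qc_1}{2(q+2)}B_4+o(q^2/N).
\]
For the Gaussian kernel, w.o.p. and uniformly in $k$,
\[
NB_2=1,\qquad NB_3\to\frac{\int k_0^3}{(\int k_0^2)^2}=\frac2{\sqrt3},\qquad NB_4\to\frac{\int k_0^4}{(\int k_0^2)^3}=\sqrt2 .
\]
We have $qc_1/(q+2)\le\min(c_1,c_2)\le(c_1+c_2)/2$ and $\frac12-\frac2{\sqrt3}+\frac{\sqrt2}4<0$. So the two terms involving $c_1,c_2$ have a nonpositive sum, which is $O(q^2/N)$. The first term is negative and of exact order $q^2/N$. Therefore, w.o.p. and uniformly in $k$,
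\begin{equation}\label{shift}
\mu-E(\hat\lambda_k\mid\mathcal G)\asymp q^2/(nh)=\sigma\Delta_n .
\end{equation}

On the window \eqref{tail}, a polynomial is an affine function plus an integral of the functions $(x-y)_+$. Lemma \ref{l1} and $\hat\lambda_k\le N_k$ thus show that the first four conditional moments of $(\hat\lambda_k-E_+)/\sigma$ differ by $o(1)$ from those of $(\lambda-E_+)/\sigma$. By Lyapunov's theorem, $\{T_n-E(T_n|\mathcal G)\}/\sqrt{mv_{p,q}}$ is asymptotically standard normal.

Finally,
\[
E(T_n|\mathcal G)-m\mu=\sum_k\varrho_k\{E(\hat\lambda_k|\mathcal G)-\mu\}+\mu\sum_k(\varrho_k-1).
\]
By \eqref{shift}, the first sum is negative and of order $m\sigma\Delta_n$. Since $f_Z$ is constant, the argument for \eqref{scale} applies without the term $h^2$. After division by $\sqrt m\sigma$, the second sum is therefore $o_P(\sqrt m\Delta_n)+o_P(1)$. This gives the stated limit, and the remaining assertions follow from it. \qed

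\end{document}
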